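\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\Op}{\mathcal D}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}
\title[A loop group method for left-invariant metrics]{A loop group method for harmonic maps into three-dimensional Lie groups with left-invariant metrics}
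\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58E20, 53C43; Secondary 53A10, 22E67, 37K10.}
\keywords{Lie group; harmonic map; minimal surface; generalized Weierstrass type representation; finite type}

\begin{abstract}
We give a generalized Weierstrass type representation for harmonic maps and minimal surfaces in every three-dimensional unimodular Lie group with a non-flat left-invariant Riemannian metric. On every homogeneous $3$-sphere it is global, and all immersed minimal tori are of finite type. Homogeneous $3$-manifolds which are neither unimodular groups nor symmetric spaces are shown to have only nilpotent zero-curvature representations.
\end{abstract}
\maketitle

\section*{Introduction}
A map from a Riemann surface into a compact Lie group with a bi-invariant metric is harmonic precisely when a certain loop of connections is flat. From this fact Uhlenbeck \cite{U} derived the structure of harmonic $2$-spheres. Hitchin \cite{Hi}, Pinkall and Sterling \cite{PS}, and Burstall, Ferus, Pedit and Pinkall \cite{BFPP} used such loops to reduce the study of tori to finite-dimensional integrable systems. Dorfmeister, Pedit and Wu \cite{DPW} obtained harmonic maps into symmetric spaces from holomorphic data, by what is now called the \emph{generalized Weierstrass type representation}.

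If the metric is only left-invariant, this loop of connections is in general not flat. The difficulty is already serious in dimension three, where every simply connected homogeneous Riemannian manifold except $\mathbb S^2\times\R$ is a Lie group with a left-invariant metric. Dorfmeister, Inoguchi and Kobayashi \cite{DIK} singled out these groups as the test case for a loop group method beyond symmetric spaces. They then built such a method for all Lie groups by replacing the Levi-Civita connection with the neutral connection. The resulting maps are in general not harmonic for the metric.

For the metric itself the known results depend on special geometries. There is a loop group method for minimal surfaces in the Heisenberg group \cite{DIK2}. Minimal graphs in $\mathrm{Sol}_3$ have recently been studied through a duality with anti-de Sitter space \cite{Sol}. The representation formulas of \cite{IL,MP} apply more widely, but their input is a Gauss map which must itself solve a nonlinear equation.

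On the other hand, it has long been known in mathematical physics that the anisotropic chiral model on $\SU$ has a Lax pair with an elliptic spectral parameter. It was found by Cherednik \cite{Ch}; see also Hlavat\'y \cite{Hl}. A Birkhoff factorization on an elliptic curve was developed for the Landau--Lifshitz equation by Carey, Hannabuss, Mason and Singer \cite{CHMS}, and Krichever \cite{Kr} solved the isotropic chiral model by factorization. The question of which left-invariant metrics admit Lax pairs was raised by Sochen \cite{So}.

In this paper we settle the problem in dimension three. Our results are as follows.
\begin{enumerate}
\item For every non-flat left-invariant metric on a unimodular group, germs of harmonic maps correspond bijectively to germs of holomorphic $\C^3$-valued $1$-forms, and minimal surfaces correspond to null forms (Theorems \ref{thm:potential} and \ref{thm:DPW}). This covers all left-invariant metrics on $\SU$, $\widetilde{\SL\R}$, $\mathrm{Sol}_3$ and $\mathrm{Nil}_3$, and the non-flat ones on $\widetilde{\mathrm{SE}_2}$.
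\item For \emph{every} left-invariant metric on $\SU$ the Iwasawa decomposition is global (Theorem \ref{thm:Iwasawa}). Thus holomorphic data never produce singularities.
\item Every harmonic torus in a homogeneous $3$-sphere is of finite type or factors through the minimal $2$-sphere (Theorem \ref{thm:tori}). For the round metric this goes back to \cite{Hi}.
\item A non-flat simply connected homogeneous $3$-manifold has a non-nilpotent first order zero-curvature representation if and only if it is isometric to a unimodular group or a symmetric space (Theorem \ref{thm:class}).
\end{enumerate}
In particular all eight model spaces of Thurston geometry carry a loop group method for their Riemannian harmonic maps.

The flat connections that we use are Cherednik's, and we claim no novelty for them. We write them in an algebraic form which remains valid when the elliptic curve degenerates, as it does for all solvable groups. What is added is the real loop group theory on these curves, the reconstruction of the map, the global results, and the non-existence theorem. The last of these allows matrices of any size and assumes no invariance under the group.

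The paper is arranged in six sections. Section \ref{sc:pre} fixes notation. Section \ref{sc:flat} introduces the spectral curve and the flat connections. The loop group decompositions and the Weierstrass type representation are proved in Section \ref{sc:DPW} and applied to tori in Section \ref{sc:tori}. Section \ref{sc:non} treats non-unimodular groups, and Section \ref{sc:ex} contains examples.

\section{Preliminaries}\label{sc:pre}
\subsection{Basic facts}
Let $\D\subset\C$ be a simply connected domain with base point $z_*$. Let $G$ be a simply connected three-dimensional Lie group with a left-invariant Riemannian metric. Its Levi-Civita connection $\nabla$ is regarded as a bilinear map on the Lie algebra $\mathfrak g$, and all bilinear maps are extended complex bilinearly. For $\varphi:\D\to G$ write
\[
\alpha=\varphi^{-1}d\varphi=p\,dz+\bar p\,d\bar z .
\]
Then $\varphi$ is harmonic if and only if
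\begin{equation}\label{eq:harm}
p_{\bar z}+\nabla_{\bar p}\,p=0 .
\end{equation}
Subtracting the complex conjugate of \eqref{eq:harm} gives the Maurer--Cartan equation. Hence every solution $p$ comes from a harmonic map, unique up to left translation. Solutions are real analytic, and $\langle p,p\rangle$ is holomorphic. A harmonic map is a conformal minimal immersion exactly when $\langle p,p\rangle=0$ and $p$ has no zeros.

\subsection{Three-dimensional Lie groups}\label{ss:groups}
We recall some facts from \cite{Mi} and \cite[Section 2]{MP}. The indices $(i,j,k)$ always form a permutation of $(1,2,3)$.

If $G$ is unimodular, there is an orthonormal basis with $[e_i,e_j]=c_ke_k$ for cyclic $(i,j,k)$. Define $\mu_1,\mu_2,\mu_3$ by $c_k=\mu_i+\mu_j$, put $\mu=\operatorname{diag}(\mu_1,\mu_2,\mu_3)$, and identify $\mathfrak g^\C$ with $\C^3$. Then $\nabla_XY=\mu X\times Y$, and \eqref{eq:harm} becomes
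\begin{equation}\label{eq:main}
p_{\bar z}=p\times\mu\bar p .
\end{equation}
The metric is flat if and only if two of the $\mu_k$ vanish. The group is $\SU$ if and only if the $c_k$ have the same non-zero sign, which we then take to be positive.

If $G$ is not unimodular, then $\mathfrak g=\R e_0\oplus\n$, where $\n$ is an abelian ideal and $e_0$ is a unit normal to it. In a suitable orthonormal basis $e_1,e_2$ of $\n$,
\[
\ad e_0|_\n=S+K,\quad S=\begin{pmatrix}m_1&0\\0&m_2\end{pmatrix},\quad K=\kappa J,\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
with $m_1+m_2\ne0$. For $X,Y\in\n$ we have
\begin{equation}\label{eq:LC}
\nabla_{e_0}e_0=0,\quad\nabla_{e_0}X=KX,\quad\nabla_Xe_0=-SX,\quad\nabla_XY=\langle SX,Y\rangle e_0 .
\end{equation}
Put $D=\det(S+K)=m_1m_2+\kappa^2$. If $m_1=m_2$, then $G$ is isometric to a hyperbolic space. If $D=0$, it is isometric to some $\mathbb H^2\times\R$ or to $\widetilde{\SL\R}$ with a left-invariant metric.

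\subsection{Zero-curvature representations}
\begin{Definition}\label{def:zcr}
A \emph{(first order) zero-curvature representation} on an open subset $U$ of a Riemannian manifold is a pair $(A,B)$ of smooth complex matrix valued $1$-forms on $U$ such that
\[
d+A(\varphi_z)\,dz+B(\varphi_{\bar z})\,d\bar z
\]
is flat for every local harmonic map $\varphi$ into $U$. It is \emph{nilpotent} if, near every point, a gauge transformation applied to both $d+A$ and $d+B$ makes $A$ and $B$ take values in one nilpotent Lie algebra of matrices.
\end{Definition}
Gauge transformations conjugate $A-B$. So $(A,B)$ is not nilpotent if the values of $A-B$ at some point generate a non-nilpotent Lie algebra.

\section{Flat connections for unimodular Lie groups}\label{sc:flat}
In Sections \ref{sc:flat}--\ref{sc:tori} the group $G$ is unimodular and its metric is not flat. We write $\sigma_1,\sigma_2,\sigma_3$ for the elementary symmetric functions of the $\mu_k$, and $q=\sum_{i<j}\mu_i^2\mu_j^2$. Non-flatness means that $q>0$, or equivalently that $(\sigma_2,\sigma_3)\ne(0,0)$.

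\subsection{The spectral curve}
Let $\Sigma\subset\C P^3$ be the closure of the affine curve
\[
a_1^2-\mu_1^2=a_2^2-\mu_2^2=a_3^2-\mu_3^2=:s .
\]
It is a smooth elliptic curve if the $\mu_k^2$ are distinct, and is singular otherwise. Holomorphic functions on $\Sigma$ are, locally, restrictions of holomorphic functions on the ambient space. Points of $\Sigma$ are denoted by $\lambda$.

The group $V=\{\epsilon\in\{\pm1\}^3\mid\epsilon_1\epsilon_2\epsilon_3=1\}$ acts on $\Sigma$ by $a_k\mapsto\epsilon_ka_k$. The four points at infinity form a free orbit $P$. One of them, $P_0$, has a local coordinate $t$ with
\[
s=t^{-2},\qquad a_k=t^{-1}(1+\mu_k^2t^2)^{1/2}.
\]
Define
\begin{equation}\label{eq:b}
b_k=\frac{\mu_ka_ia_j+\mu_i\mu_ja_k}{s}=\mu_k+\mu_i\mu_jt+O(t^2).
\end{equation}

\begin{Lemma}\label{lem:curve}
\mbox{}
\begin{enumerate}
\item The curve $\Sigma$ is reduced and connected, and $V$ permutes its irreducible components transitively.
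\item For every permutation $(i,j,k)$,
\begin{equation}\label{eq:rel}
a_ib_j=\mu_ja_k+\mu_ib_k .
\end{equation}
\item The map $a\mapsto b$ extends to a holomorphic involution $\iota$ of $\Sigma$ which commutes with $V$. It maps $P$ onto the orbit $Q$ of $(\mu_1,\mu_2,\mu_3)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1): The two defining quadrics and the plane at infinity meet transversally in $P$. So $\Sigma$ is a complete intersection curve, hence connected and without embedded points. Each component contains a point of $P$, and $\Sigma$ is smooth there.

(2): Multiply by $s$ and use $a_i^2=s+\mu_i^2$.

(3): Squaring \eqref{eq:b} gives
\[
b_k^2-\mu_k^2=s^{-2}\bigl(qs+2\sigma_3(\sigma_3+a_1a_2a_3)\bigr)=:s' .
\]
This is independent of $k$ and does not vanish identically on any component. Thus $b$ lies on $\Sigma$. The system \eqref{eq:rel} is unchanged when $a$ and $b$ are exchanged, and solving it for $a$ gives $s'a_k=\mu_kb_ib_j+\mu_i\mu_jb_k$. Hence $a\mapsto b$ is a birational involution. It is regular where $s\ne0,\infty$. At a point with $s=0$ at most one coordinate vanishes, so $\Sigma$ is smooth there, as it is on $P$. The map therefore extends. The remaining claims follow from \eqref{eq:b}.
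\end{proof}

Let $\rho$ be the composition of $\iota$ with complex conjugation. It is an antiholomorphic involution exchanging $P$ and $Q$. Put $\Sigma^\circ=\Sigma\setminus(P\cup Q)$.

\subsection{Flat connections}
Choose a basis $E_1,E_2,E_3$ of $\mathfrak{su}_2$ with $E_k^2=-\frac14$ and $E_iE_j=-E_jE_i=\frac12E_k$ for cyclic $(i,j,k)$. It identifies $(\C^3,\times)$ with $\mathfrak{sl}_2\C$. The group $V$ acts on $2\times2$ matrices by the algebra automorphisms $E_k\mapsto\epsilon_kE_k$, and only scalars are fixed.

Let $\A$ be the algebra of $V$-equivariant holomorphic $2\times2$ matrix functions on $\Sigma^\circ$. Let $\A^+$ and $\A^-$ consist of those which extend holomorphically to $P$ and to $Q$, respectively. The conjugate linear anti-involution
\[
f^\dagger(\lambda)=f(\rho\lambda)^*
\]
exchanges $\A^+$ and $\A^-$. Since $\Sigma$ is compact, reduced and connected,
\begin{equation}\label{eq:Liouville}
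\A^+\cap\A^-=\C .
\end{equation}
For $v\in\C^3$ put
\[
a(v)=\sum a_kv_kE_k\in\A^-,\qquad b(v)=\sum b_kv_kE_k\in\A^+ .
\]
Then $a(v)^\dagger=-b(\bar v)$. If $f\in\A$ is traceless and has at most simple poles on $P$, write $\Res f=(tf)(P_0)\in\C^3$. By \eqref{eq:Liouville},
\begin{equation}\label{eq:simple}
f=a(\Res f)\quad\text{if in addition }f\in\A^- .
\end{equation}
The following is Cherednik's Lax pair \cite{Ch} in this notation.

\begin{Proposition}\label{prop:flat}
A map $p:\D\to\C^3$ solves \eqref{eq:main} if and only if $d+\alpha_\lambda$ is flat for all $\lambda\in\Sigma^\circ$, where
\[
\alpha_\lambda=a(p)\,dz+b(\bar p)\,d\bar z .
\]
\end{Proposition}
\begin{proof}
The relations \eqref{eq:rel} say that $[a(v),b(w)]=a(v\times\mu w)-b(w\times\mu v)$. The curvature is therefore
\[
\bigl\{b(\bar p_z-\bar p\times\mu p)-a(p_{\bar z}-p\times\mu\bar p)\bigr\}\,dz\wedge d\bar z .
\]
It vanishes if \eqref{eq:main} holds. For the converse take the residue at $P_0$.
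\end{proof}
For $\lambda$ close to $P_0$ all $a_k-b_k$ are non-zero. So these zero-curvature representations are not nilpotent.

We now introduce the loop groups
\[
\Lambda=\{f\in\A\mid\det f=1\},\quad\Lambda^\pm=\Lambda\cap\A^\pm,\quad\Lambda_\R=\{f\in\Lambda\mid f^\dagger f=1\}.
\]
\begin{Definition}
The \emph{extended frame} of a harmonic map $\varphi:\D\to G$ is the solution $F:\D\to\Lambda_\R$ of $F^{-1}dF=\alpha_\lambda$ with $F(z_*)=1$.
\end{Definition}

\subsection{Reconstruction of the map}
Let $Z\subset\C^3$ be the finite subscheme defined by
\[
a_ia_j=c_ka_k,\qquad a_k^2=c_ic_j .
\]
Its coordinate ring has the basis $1,a_1,a_2,a_3$. The equivariant matrix functions on $Z$ form an algebra $\mathcal H$ with the basis $1,a_1E_1,a_2E_2,a_3E_3$. The map $e_k\mapsto a_kE_k$ is an injective Lie algebra homomorphism. It integrates to a homomorphism $\pi:G\to\mathcal H^\times$ with discrete kernel.

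\begin{Proposition}\label{prop:Sym}
The scheme $Z$ lies in $\Sigma^\circ$, and $b=a$ on $Z$. Consequently a harmonic map is recovered from its extended frame by
\[
\pi\bigl(\varphi(z_*)^{-1}\varphi(z)\bigr)=F(z)|_Z .
\]
\end{Proposition}
\begin{proof}
On $Z$ we have $a_k^2-\mu_k^2=\sigma_2$, so $Z\subset\Sigma$. The pair $(s,\,a_1a_2a_3-\sigma_3)$ vanishes on $Q$, whereas on $Z$ it equals $(\sigma_2,\,\sigma_1\sigma_2-2\sigma_3)\neq(0,0)$. Thus $Z\subset\Sigma^\circ$. On $Z$ the difference $d=b-a$ satisfies $a_id_j=\mu_id_k$, by \eqref{eq:rel}. Applying this twice, and then three times, gives $sd=0$ and $(a_1a_2a_3-\sigma_3)d=0$. Hence $d=0$ and $\alpha_\lambda|_Z=d\pi(\alpha)$.
\end{proof}
\begin{Remark}
For $G=\SU$, $Z$ is the orbit of
\[
\lambda_0=(\sqrt{c_2c_3},\sqrt{c_3c_1},\sqrt{c_1c_2}),
\]
and we simply evaluate $F$ at $\lambda_0$. For solvable $G$ the scheme $Z$ is not reduced, and the formula involves derivatives in $\lambda$, like the classical Sym formula.
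\end{Remark}

\section{Generalized Weierstrass type representation}\label{sc:DPW}
\subsection{Loop group decompositions}
Fix $\varepsilon>0$ with $\varepsilon^2\mu_k^2<1$ for all $k$. Let $\W$ be the Banach algebra of $2\times2$ matrix functions on the circle $|t|=\varepsilon$ with absolutely convergent Fourier series. Restriction embeds $\A$ in $\W$. Let $\W^+$ be the subalgebra in which no negative powers of $t$ occur.

On the circle, $a_k$ and $a_1a_2a_3$ are invertible odd functions of $t$, and $a_ia_j$ is an invertible even function. Thus $\W$ is a free module over the scalar Wiener algebra in the variable $s$, with the basis of eight elements
\[
1,\qquad a_1a_2a_3,\qquad a_kE_k,\qquad a_ia_jE_k .
\]
Let $\W^-$ be the subspace where the coefficients contain only non-negative powers of $s$, and $\W^0$ the subspace where they contain only negative powers. Comparing orders at $t=0$ gives
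\begin{equation}\label{eq:split}
\W=\W^-\oplus\W^0,\qquad\W^0=\C t^{-1}\oplus\{f\in\W^+\mid\tr f(0)=0\}.
\end{equation}
In particular $\W^+\cap\W^-=\C$, and the traceless parts of $\W^+$ and $\W^-$ are complementary in $\mathfrak{sl}_2(\W)$.

The space $\W^-$ is a closed subalgebra, and its elements extend equivariantly and holomorphically to $\{|s|<\varepsilon^{-2}\}$. Holomorphic functions on $\Sigma\setminus P$ are combinations of the square-free monomials in the $a_k$ with coefficients entire in $s$. Hence $\A^\pm\subset\W^\pm$. Conversely, Morera's theorem shows that for $g\in\Lambda$,
\begin{equation}\label{eq:glue}
h\in\W^+,\ gh\in\W^-\quad\Longrightarrow\quad h\in\A^+,\ gh\in\A^- .
\end{equation}

We call $\Lambda^-\Lambda^+$ the \emph{big cell}. We shall use the analytic Fredholm theorem \cite{ZKKP}: if a holomorphic family of Fredholm operators over a connected complex manifold is invertible at one point, then it is invertible outside a proper analytic subset, and its inverse is meromorphic.

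\begin{Theorem}[Birkhoff decomposition]\label{thm:Birkhoff}
\mbox{}
\begin{enumerate}
\item The big cell is open in the topology induced by $\W$. The factors of $g=g_-g_+$ are unique up to a common sign, and locally they depend holomorphically on $g$.
\item Let $g:T\to\Lambda$ be a holomorphic family over a connected complex manifold, with at least one value in the big cell. Then there is a meromorphic map $h:T\to\W^+$ such that, outside a proper analytic subset, $g$ lies in the big cell and $g_+=(\det h)^{1/2}h^{-1}$.
\item For every $g\in\Lambda$ there is a non-zero $h\in\A^+$ with $gh\in\A^-$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1): Uniqueness follows from \eqref{eq:Liouville}. By \eqref{eq:split}, the multiplication map $\SL(\W^-)\times\SL(\W^+)\to\SL(\W)$ has invertible differential everywhere. Apply the inverse function theorem and \eqref{eq:glue}.

(2): We allow $g$ to take values in $\SL(\W)$. After multiplying by constant factors we may assume that $g(w_0)=1$ for some $w_0\in T$. Let $\Pi$ be the projection onto $\W^0$, and put $T_g=\Pi g|_{\W^0}$. The commutator $[\Pi,g]$ has finite rank if the coefficients of $g$ are Laurent polynomials in $s$, and so it is compact in general. Thus $T_g$ is Fredholm, with parametrix $T_{g^{-1}}$. Since $T_1$ is the identity,
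\[
h=1-T_g^{-1}\Pi(g)
\]
is meromorphic on $T$. Where $T_g$ is invertible, $h$ is the unique element of $1+\W^0$ with $gh\in\W^-$.

Near $w_0$ we have $g=g_-g_+$ by (1), and so $h=2g_+^{-1}/\tr g_+^{-1}(P_0)$. The coefficient of $t^{-1}$ in $h$ therefore vanishes near $w_0$, and hence identically. Thus $h$ takes values in $\W^+$. The function $\det h=\det(gh)$ lies in $\W^+\cap\W^-=\C$ and equals $1$ at $w_0$. Away from its zeros and from the poles of $h$ we obtain the stated factorization.

(3): The Banach Lie group $\SL(\W)$ is connected, because $\SL\C$ is simply connected. Write $g=e^{f_1}\cdots e^{f_n}$ with $f_1,\dots,f_n\in\mathfrak{sl}_2(\W)$, and apply the proof of (2) to $g(w)=e^{wf_1}\cdots e^{wf_n}$, $w\in\C$. The leading Laurent coefficient of $h(w)$ at $w=1$ has the required property, by \eqref{eq:glue}.
\end{proof}

\begin{Theorem}[Iwasawa decomposition]\label{thm:Iwasawa}
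Let $C\in\Lambda$.
\begin{enumerate}
\item If $C^\dagger C$ lies in the big cell, then $C=FB$ with $B\in\Lambda^+$ and $F^\dagger F=\pm1$. The factors are unique up to a common sign.
\item If $G=\SU$, with any left-invariant metric, then $C^\dagger C$ always lies in the big cell, and
\[
\Lambda=\Lambda_\R\cdot\Lambda^+ .
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
(1): If $C^\dagger C=g_-g_+$, then also $C^\dagger C=g_+^\dagger g_-^\dagger$, so $g_-=\pm g_+^\dagger$. Take $B=g_+$. Conversely, any decomposition as stated gives the Birkhoff decomposition $C^\dagger C=(\pm B^\dagger)B$, which proves uniqueness.

(2): By Theorem \ref{thm:Birkhoff} (3), there is a non-zero $h\in\A^+$ with $C^\dagger Ch\in\A^-$. Put $\Phi=Ch$. Then
\[
\Phi^\dagger\Phi=h^\dagger\,(C^\dagger Ch)\in\A^- .
\]
This element is fixed by $\dagger$, so it lies in $\A^+$ as well. It is therefore a scalar constant $r$.

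The point $\lambda_0$ is a smooth point of $\Sigma$, and it is fixed by $\rho$ by Proposition \ref{prop:Sym}. Hence an arc through $\lambda_0$ is fixed pointwise by $\rho$. On this arc $\Phi^*\Phi=r$. If $r=0$, then $\Phi$ vanishes on the arc, hence on one component of $\Sigma^\circ$, and hence everywhere by equivariance. This is impossible, so $r>0$.

Now $\det\Phi=\det h=\det(C^\dagger Ch)$ is constant by \eqref{eq:Liouville}, and on the arc its modulus is $r$. Therefore $F=(\det h)^{-1/2}\Phi$ lies in $\Lambda_\R$, the element $B=(\det h)^{1/2}h^{-1}$ lies in $\Lambda^+$, and $C=FB$.
\end{proof}
\begin{Remark}
This argument is modelled on the classical factorization of positive matrix functions on a circle. Here, however, positivity is used only on one short arc. No information is needed about the rest of the real locus, or about the singular points of $\Sigma$.
\end{Remark}

\subsection{Normalized potentials}
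\begin{Theorem}\label{thm:potential}
Let $\varphi:\D\to G$ be harmonic, with extended frame $F$. Outside a discrete subset of $\D\setminus\{z_*\}$ there is a Birkhoff decomposition $F=F_-F_+$, and
\[
F_-^{-1}dF_-=a(\xi)\,dz
\]
for a meromorphic map $\xi:\D\to\C^3$.
\end{Theorem}
\begin{proof}
Since $p$ is real analytic, $F$ extends to a holomorphic function $F(z,w)$ near each point $(z_1,\bar z_1)$, and $F^{-1}\partial_wF$ takes values in $\A^+$. Hence near $z_1$ we have $F=C_1B_1$, where $C_1(z)=F(z,\bar z_1)$ is holomorphic and $B_1$ takes values in $\Lambda^+$.

By Theorem \ref{thm:Birkhoff} (2), on a small disc about $z_1$ the frame $F$ lies in the big cell either nowhere or outside a discrete set. As $F(z_*)=1$ and $\D$ is connected, the second alternative always holds. Locally $F_-=\pm(\det h)^{-1/2}C_1h$ with $h$ meromorphic, so $F_-^{-1}dF_-$ is a meromorphic $1$-form. Its coefficient lies in $\A^-$ and equals
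\[
F_+a(p)F_+^{-1}-(\partial_zF_+)F_+^{-1},
\]
which has at most simple poles on $P$. Apply \eqref{eq:simple}.
\end{proof}

\subsection{The converse procedure}
A \emph{potential} is a holomorphic family $\eta(z)$, $z\in\D$, of traceless elements of $\A$ with at most simple poles on $P$. We put $\xi=\Res\eta$, and call $\eta$ \emph{normalized} if $\eta=a(\xi)$.

{\bfseries Step 1.} Solve $dC=C\eta\,dz$ with $C(z_*)=1$.

{\bfseries Step 2.} On the set $\D'$ where $C^\dagger C$ lies in the big cell, decompose $C=FB$ by Theorem \ref{thm:Iwasawa}.

{\bfseries Step 3.} Restrict $F$ to $Z$.

\begin{Theorem}[Generalized Weierstrass type representation]\label{thm:DPW}
Let $G$ be a three-dimensional unimodular Lie group with a non-flat left-invariant metric, and let $\eta$ be a potential.
\begin{enumerate}
\item The set $\D'$ is open and contains $z_*$. Its complement lies in a nowhere dense real analytic set. If $G=\SU$, then $\D'=\D$.
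\item On $\D'$ the map $p=B(P_0)\,\xi\,B(P_0)^{-1}$ solves \eqref{eq:main}, and $F^{-1}dF=\alpha_\lambda$. Thus on every simply connected subdomain of $\D'$, with base point $z_1$, there is a harmonic map $\varphi$ into $G$ with $\pi(\varphi(z))=F(z_1)^{-1}F(z)|_Z$.
\item We have $p\cdot p=\xi\cdot\xi$, and $p$ and $\xi$ have the same zeros. So $\varphi$ is a conformal minimal immersion if and only if $\xi$ is null and nowhere zero.
\item Every harmonic map $\D\to G$ is obtained, up to left translation and outside a discrete set, from the meromorphic normalized potential of Theorem \ref{thm:potential}. The two constructions are mutually inverse bijections between germs at $z_*$ of holomorphic maps $\xi$ into $\C^3$ and germs of harmonic maps with $\varphi(z_*)=\mathrm{id}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1): Apply Theorem \ref{thm:Birkhoff} to the family $C(\bar w)^\dagger C(z)$. It is holomorphic in $(z,w)$ and equals $1$ at $(z_*,\bar z_*)$. A proper analytic subset meets the totally real surface $w=\bar z$ in a nowhere dense set. The last assertion is Theorem \ref{thm:Iwasawa} (2).

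(2): Locally $F$ and $B$ are real analytic in $z$. Write $F^{-1}dF=U\,dz+W\,d\bar z$, so that
\[
U=B\eta B^{-1}-B_zB^{-1},\qquad W=-B_{\bar z}B^{-1}\in\A^+ .
\]
Since $F^\dagger F=\pm1$, we have $U=-W^\dagger\in\A^-$. Moreover $U$ has at most simple poles on $P$, and $\Res U=p$. By \eqref{eq:simple}, $U=a(p)$, and then $W=b(\bar p)$. Now use Propositions \ref{prop:flat} and \ref{prop:Sym}.

(3): Conjugation by $B(P_0)$ is a complex rotation of $\C^3$.

(4): Given $\varphi$, the factor $F_-$ solves Step 1, and $F_-=FF_+^{-1}$ is its Iwasawa decomposition. Given a normalized potential, $C$ takes values in $\Lambda^-$. Near $z_*$, $F=CB^{-1}$ is then the Birkhoff decomposition of the extended frame.
\end{proof}

\begin{Corollary}\label{cor:global}
Equip $\SU$ with any left-invariant metric. Any two holomorphic functions $f,g$ on $\D$ without common zeros determine a conformal minimal immersion of all of $\D$ into $\SU$, through
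\[
\xi=\bigl(f^2-g^2,\ \sqrt{-1}(f^2+g^2),\ 2fg\bigr).
\]
Locally every minimal surface in $\SU$ arises in this way.
\end{Corollary}

\section{Harmonic tori}\label{sc:tori}
For $N\ge1$ let $\A_N$ be the finite-dimensional real vector space of traceless $\Xi\in\A$ which satisfy $\Xi^\dagger=-\Xi$ and have poles of order at most $N$ on $P$, and hence on $Q$. Put $p(\Xi)=(t^N\Xi)(P_0)$ and consider
\begin{equation}\label{eq:Lax}
d\Xi=\bigl[\Xi,\ a(p(\Xi))\,dz+b(\overline{p(\Xi)})\,d\bar z\bigr].
\end{equation}
The leading terms in the bracket commute, so this is a pair of ordinary differential equations on $\A_N$.

\begin{Definition}
Following \cite{BFPP}, a harmonic map $\C\to G$ is said to be of \emph{finite type} if $p=p(\Xi)$ for a solution $\Xi:\C\to\A_N$ of \eqref{eq:Lax}.
\end{Definition}

The next theorem applies to harmonic tori in $G$, and in quotients of $G$ by discrete groups of left translations. Its proof follows Hitchin's idea \cite{Hi} of continuing parallel sections to the poles of the connection.

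\begin{Theorem}\label{thm:tori}
Let $\varphi:\C\to G$ be a non-constant harmonic map such that $p$ is periodic with respect to a lattice $\Gamma$.
\begin{enumerate}
\item If $p$ has no zeros, then $\varphi$ is of finite type. It is generated by a potential which is independent of $z$ and meromorphic on $\Sigma$. This applies to all immersions and to all non-conformal maps.
\item If $G=\SU$ and $p$ has a zero, then $\varphi=\psi\circ w$ up to left translation. Here $w:\C/\Gamma\to\C P^1$ is holomorphic, and $\psi:\C P^1\to\SU$ is a conformal minimal immersion which depends only on the metric.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1): Consider the linear equations
\begin{equation}\label{eq:par}
\Xi_z=[\Xi,a(p)],\qquad\Xi_{\bar z}=[\Xi,b(\bar p)]
\end{equation}
for $\Xi$ in the Sobolev space $H^1(\C/\Gamma,\mathfrak{sl}_2\C)$. For each $\lambda\in\Sigma^\circ$ they have a non-zero solution. Indeed, the holonomy of $d+\alpha_\lambda$ is an abelian subgroup of $\SL\C$. Either it is central, or it fixes the traceless part of a non-central element.

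Let $Y$ be the normalization of the component of $\Sigma$ containing $P_0$. Near a point of $P$ multiply the first equation by a local coordinate, and near a point of $Q$ do the same to the second. Near every point of $Y$ we then have a holomorphic family of operators $H^1\to L^2\oplus L^2$ with an elliptic component. Such operators have finite-dimensional kernel and closed range. Splitting off a complement of the kernel at the given point reduces \eqref{eq:par} to a holomorphic linear system in finitely many unknowns. Hence the solutions which depend holomorphically on $\lambda$ form a locally free sheaf on $Y$. Its rank is the generic dimension of the solution space, and so is positive.

By the Riemann--Roch theorem this sheaf has a meromorphic section whose only pole is at $P_0$, of some order $N\ge1$, and which vanishes to high order over the singular points of $\Sigma$. Extended by zero to the other components, it is holomorphic on $\Sigma\setminus\{P_0\}$. Summing its translates by $V$, we obtain a solution $\Xi':\C/\Gamma\to\A^-$ of \eqref{eq:par} with
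\[
\Xi'=t^{-N}(u+O(t)),\qquad u\not\equiv0 .
\]
The leading terms of \eqref{eq:par} give $u\times p=0$ and $u_{\bar z}=u\times\mu\bar p$. Since $p$ has no zeros, $u=fp$ for a function $f$ on the torus, and $f_{\bar z}=0$ by \eqref{eq:main}. So $f$ is a non-zero constant, and we may assume $u=p$. Then $\Xi=\Xi'-\Xi'^\dagger$ solves \eqref{eq:Lax}, and $\varphi$ is of finite type.

By \eqref{eq:b}, the $V$-invariant function $\zeta=(b_1b_2b_3-\sigma_3)/q$ equals $t+O(t^2)$, and its poles lie on $Q$. Thus $\tilde\Xi=\zeta^{N-1}\Xi$ solves \eqref{eq:par} and has simple poles on $P$, with $\Res\tilde\Xi=p$. Take $z_*=0$ and $\eta=\tilde\Xi(0)$, so that $\tilde\Xi=F^{-1}\eta F$. The map $B=F^{-1}e^{z\eta}$ satisfies $B(0)=1$ and
\[
dB\,B^{-1}=(\tilde\Xi-a(p))\,dz-b(\bar p)\,d\bar z .
\]
The right hand side is holomorphic on $P$. Hence $B\in\Lambda^+$, and $e^{z\eta}=FB$ is an Iwasawa decomposition.

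Finally, $p\cdot p$ is constant. So $p$ has no zeros if $\varphi$ is not conformal.

(2): The constant $p\cdot p$ is now zero. Therefore $p_z\times p$ is a multiple of $p$ wherever $p\neq0$. We also have $p\cdot\mu\bar p_z=\mu p\cdot(\bar p\times\mu p)=0$. It follows that
\[
(p_z\cdot p_z)_{\bar z}=2\,(p_z\times p)\cdot\mu\bar p_z=0 .
\]
Since $p$ solves a linear $\bar\partial$-equation, near a zero $z_1$ we have $p=(z-z_1)^n\tilde p$ with $n\geq1$ and with $\tilde p$ smooth, null and non-zero. Then $p_z\cdot p_z=(z-z_1)^{2n}\tilde p_z\cdot\tilde p_z$, so the constant $p_z\cdot p_z$ vanishes. Thus $p_z$ is parallel to $p$, and $w=[\bar p]$ is a holomorphic map from the torus to the conic $\{v\cdot v=0\}\cong\C P^1$.

Locally write $\bar p=fv(w)$, where $v$ is a holomorphic lift of the conic. The conjugate of \eqref{eq:main} reads
\[
f_zv+fw_zv'=|f|^2\,v\times\mu\bar v .
\]
Both $v'$ and $v\times\mu\bar v$ lie in the plane $v^\perp$, and $v'$ is not parallel to $v$. Neither is $v\times\mu\bar v$. Indeed, $v\times(v\times\mu\bar v)=(v\cdot\mu\bar v)v$, and $v\cdot\mu\bar v$ is a positive multiple of $\sum c_kn_k^2>0$, where $n$ is the real unit vector orthogonal to $v$. Hence $v'\equiv r\,v\times\mu\bar v$ modulo $v$, for a nowhere vanishing function $r$ on the domain of $v$, and $\bar f=r(w)w_z$.

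This shows that $p\,dz=w^*\beta$, where $\beta=r\bar v\,dw$. The form $\beta$ is independent of the choice of lift and coordinate, and it is null and nowhere zero on $\C P^1$. The map $w$ is non-constant and hence surjective, so $\beta$ solves \eqref{eq:main}. Integrating it on $\C P^1$ gives $\psi$.
\end{proof}
\begin{Remark}
The surface $\psi$ is the minimal sphere whose existence and uniqueness were proved in \cite{MMPR}. Conversely to (1), every constant potential gives a harmonic map $\C\to\SU$, by Theorem \ref{thm:DPW}. We do not study the conditions for it to be periodic.
\end{Remark}

\section{Non-unimodular Lie groups}\label{sc:non}
We use the notation of Section \ref{ss:groups}, and assume throughout that
\[
m_1^2\ne m_2^2,\qquad D\ne0 .
\]
Our aim is the following theorem.
\begin{Theorem}\label{thm:non}
Every zero-curvature representation on an open subset $U\subset G$ is nilpotent.
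\end{Theorem}

\subsection{The commutation relations}
Let $\Op$ be the Lie algebra of differential operators on $U$ which are sums of a complex vector field and a matrix function. For $X\in\mathfrak g$ put $\sa(X)=X+A(X)$ and $\sbb(X)=X+B(X)$. Every $1$-jet is realized by a local harmonic map. Hence the condition in Definition \ref{def:zcr} gives
\[
[\sa(X),\sbb(Y)]=\sbb(\nabla_XY)-\sa(\nabla_YX);
\]
compare \cite{So,Mo}. Put
\[
x=\ad\sa(e_0),\qquad y=\ad\sbb(e_0),\qquad H=\sbb(e_0)-\sa(e_0).
\]
By \eqref{eq:LC}, $x$ and $y$ are commuting derivations which annihilate $H$. Regarding $\sa$ and $\sbb$ as linear maps on $\n$, we also have
\begin{gather}
x\sbb=\sbb K+\sa S,\qquad y\sa=\sa K+\sbb S,\label{eq:lin}\\
[\sa(X),\sbb(Y)]=\langle SX,Y\rangle H\qquad(X,Y\in\n).\label{eq:mixed}
\end{gather}
These relations are symmetric under the exchange of $(\sa,x)$ with $(\sbb,y)$. Write $\sa_i=\sa(e_i)$ and $\sbb_i=\sbb(e_i)$. Since $\n$ is abelian, $R=[\sa_1,\sa_2]$ and $R'=[\sbb_1,\sbb_2]$ are matrix functions.

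\begin{Lemma}\label{lem:R}
We have $yR=xR'=[R,R']=0$, and
\begin{equation}\label{eq:R}
[R,\sbb]=(y-x)\sa JS,\qquad[R',\sa]=(x-y)\sbb JS .
\end{equation}
\end{Lemma}
\begin{proof}
Since $\tr K=0$, we have $yR=m_1[\sbb_1,\sa_2]+m_2[\sa_1,\sbb_2]=0$. The Jacobi identity gives
\[
[R,\sbb(Y)]=\langle Se_2,Y\rangle[\sa_1,H]-\langle Se_1,Y\rangle[\sa_2,H]=[H,\sa(JSY)].
\]
The statements for $R'$ follow by symmetry. Finally,
\[
[R,R']=m_1[(y-x)\sa_2,\sbb_2]+m_2[(y-x)\sa_1,\sbb_1].
\]
As $x[\sa_i,\sbb_i]=0$, we have $[(y-x)\sa_i,\sbb_i]=[y\sa_i,\sbb_i]+[\sa_i,x\sbb_i]$. Both terms vanish by \eqref{eq:lin} and \eqref{eq:mixed}.
\end{proof}

Put $M=m_1^2+m_2^2$. The determinant of the linear system \eqref{eq:lin} is
\[
\chi(x,y)=x^2y^2+\kappa^2(x^2+y^2)-Mxy+D^2 .
\]

\begin{Lemma}\label{lem:alg}
\mbox{}
\begin{enumerate}
\item Let $x_0,y_0\in\C$. Every non-zero solution $(u,v)\in\C^2\times\C^2$ of
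\[
(x_0+K)v=Su,\qquad(y_0+K)u=Sv
\]
satisfies $\Theta:=m_2u_1v_1+m_1u_2v_2\ne0$. In particular the solution space has dimension at most one.
\item At a singular point $(x_0,y_0)$ of $\chi=0$ we have $x_0=y_0$ and $x_0^2+\kappa^2\ne0$.
\item If exactly one of $\nu_1,\nu_2\in\C$ is zero, then $\chi(x,y)$ and $\chi(\nu_1-x,\nu_2-y)$ have no common factor.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1): Let $S'=\operatorname{diag}(m_2,m_1)$, so that $S'J=JS$. Applying $S'$ to the first equation and using the second gives $x_0S'v+\kappa y_0Ju=Du$. Hence $x_0\Theta=D\,u\cdot u$, and likewise $y_0\Theta=D\,v\cdot v$. Suppose that $\Theta=0$. Then $u$ and $v$ are null. Non-zero null vectors are eigenvectors of $J$, so $Su$ and $Sv$ are null too. As $m_1^2\ne m_2^2$, this forces $u=v=0$. The last claim holds because a quadratic form on a complex plane has a non-trivial zero.

(2): At a singular point, $2x(y^2+\kappa^2)=My$ and $2y(x^2+\kappa^2)=Mx$. Since $\chi(0,0)\ne0$, none of $x$, $y$, $x^2+\kappa^2$ vanishes. If $\kappa=0$, the curve $(xy-m_1^2)(xy-m_2^2)=0$ is smooth. Otherwise $x\chi_x-y\chi_y=2\kappa^2(x^2-y^2)$ gives $x=\pm y$. If $x=-y$, then $y^2=-\kappa^2-M/2$ and $\chi=D^2-(\kappa^2+M/2)^2$. This is negative, because $|m_1m_2|<M/2$.

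(3): By symmetry let $\nu_2=0$. Then $\chi(\nu_1-x,-y)=\chi(x-\nu_1,y)$. The polynomial $\chi$ has no non-constant factor independent of $x$. So a common factor would make the two roots of $\chi(\cdot,y)$ differ by $\nu_1$ for generic $y$, that is,
\[
M^2y^2-4(y^2+\kappa^2)(D^2+\kappa^2y^2)=\nu_1^2(y^2+\kappa^2)^2 .
\]
Putting $y^2=-\kappa^2$ gives $\kappa=0$. The coefficient of $y^4$ then gives $\nu_1=0$, a contradiction.
\end{proof}

\subsection{The weights along a geodesic}
Let $\M\subset\Op$ be the $\C[x,y]$-module generated by $\sa(\n)$ and $\sbb(\n)$. It is annihilated by $\chi(x,y)$, and \eqref{eq:lin} implies
\begin{equation}\label{eq:M}
\M=\C[x]\sa(\n)+\C[y]\sbb(\n).
\end{equation}
Fix a segment $\gamma\subset U$ of an integral curve of $e_0$. Let $\Op_j$ consist of the operators whose coefficients vanish to order at least $j$ along $\gamma$. These subspaces are preserved by $x$, by $y$ and by brackets with matrix functions, and $[\Op,\Op_{j+1}]\subset\Op_j$.

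The image of $\M$ in $\Op/\Op_j$ is finite-dimensional. To see this, note that $xH=0$, so the characteristic polynomial $f$ of $\ad H$, acting on matrices, is constant along $\gamma$. The operator $y-x=\ad H$ maps $\Op$ to matrix functions, and on these $f(\ad H)$ raises the order of vanishing. Thus $(y-x)f(y-x)^j$ annihilates $\Op/\Op_j$. The quotient of $\C[x,y]$ by this polynomial and $\chi$ is finite-dimensional, since $\chi$ is monic of degree four in $x$ for fixed $y-x$.

By a \emph{weight space} we mean a joint generalized eigenspace of $x$ and $y$.

\begin{Lemma}\label{lem:weight}
For large $l$, both $x^lR$ and $y^lR'$ lie in $\Op_2$.
\end{Lemma}
\begin{proof}
The image of $[\M,\M]$ in $\Op/\Op_2$ is a finite-dimensional $\C[x,y]$-module. Since $yR=xR'=0$, it suffices to show that it has no weight $(\nu_1,\nu_2)$ with exactly one entry zero.

Suppose that it has such a weight. Composing a joint eigenfunctional with the bracket gives a non-zero alternating form $\theta$ on $\M$ with
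\[
\theta(x\,\cdot,\cdot)+\theta(\cdot,x\,\cdot)=\nu_1\theta,\qquad\theta(y\,\cdot,\cdot)+\theta(\cdot,y\,\cdot)=\nu_2\theta .
\]
As $H$ has weight zero, \eqref{eq:mixed} gives $\theta(\sa(X),\sbb(Y))=0$. Consider the following $2\times2$ matrices of formal power series in $w^{-1}$:
\begin{gather*}
L=\bigl(\theta((w-x)^{-1}\sa_i,\sa_j)\bigr),\\
L'=\bigl(\theta((w-x)^{-1}\sa_i,\sbb_j)\bigr),\qquad L''=\bigl(\theta((w-x)^{-1}\sbb_i,\sa_j)\bigr).
\end{gather*}
Inserting the first relation of \eqref{eq:lin} in either argument gives
\[
L'(\nu_1-w-K)=LS,\qquad(w+K)L''=SL .
\]
The second relation gives $\nu_2L=-KL+SL''+LK+L'S$. Therefore
\[
\nu_2L=\Upsilon(w)^{\mathsf T}L+L\,\Upsilon(\nu_1-w),\qquad\Upsilon(w)=K+S(w-K)^{-1}S .
\]
The eigenvalues of $\Upsilon(w)$ are the roots of $\chi(w,\cdot)$. By Lemma \ref{lem:alg} (3), no eigenvalue of $\Upsilon(w)$ and eigenvalue of $\Upsilon(\nu_1-w)$ add up to $\nu_2$ over the algebraic closure of $\C(w)$. Hence $L=0$, and then $L'=0$.

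Thus $\C[x]\sa(\n)$ is $\theta$-orthogonal to $\sa(\n)+\sbb(\n)$. By symmetry, so is $\C[y]\sbb(\n)$. By \eqref{eq:M}, the kernel of $\theta$ contains $\sa(\n)+\sbb(\n)$. The kernel is a submodule, so $\theta=0$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:central}
The function $H$ commutes with $\sa(X)$ and $\sbb(X)$ for all $X\in\mathfrak g$.
\end{Lemma}
\begin{proof}
Since $\gamma$ is arbitrary, it suffices to show that $\delta=y-x$ annihilates the image of $\M$ in $\Op/\Op_1$. On $\Op/\Op_1$ the operators $r=\ad R$ and $r'=\ad R'$ satisfy $[y,r]=[x,r']=[r,r']=0$. By Lemma \ref{lem:weight} they preserve the weight spaces.

Let $N\neq0$ be the part of the image of $\M$ of weight $(x_0,y_0)$. We use the letters $\sa,\sbb$ for their components in $N$; these still satisfy \eqref{eq:lin} and \eqref{eq:R}. Let $\mathcal B$ be the local algebra generated by $x$ and $y$ on $N$, with maximal ideal $\m$. A functional on $N/\m N$ is determined by its values $(u,v)$ on $\sa$ and $\sbb$, and these solve the system in Lemma \ref{lem:alg} (1). Hence $N/\m N$ has dimension one, and $N=\mathcal Bn$ for some $n\in N$. Write $\sa_i=\hat u_in$ and $\sbb_i=\hat v_in$ with $\hat u_i,\hat v_i\in\mathcal B$. By the same lemma,
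\[
\hat\Theta=m_2\hat u_1\hat v_1+m_1\hat u_2\hat v_2
\]
is a unit of $\mathcal B$.

Suppose first that $\mathcal B$ is generated by $y$. Then $r$ commutes with the $\hat v_i$, and \eqref{eq:R} gives
\[
0=r(\hat v_2\sbb_1-\hat v_1\sbb_2)=\delta\,\hat\Theta\,n .
\]
So $\delta=0$ on $N$. If $\mathcal B$ is generated by $x$, we argue in the same way with $r'$.

It remains to exclude the case $\dim\m/\m^2=2$. In this case $(x_0,y_0)$ is a singular point of $\chi=0$. By Lemma \ref{lem:alg} (2), $\delta\in\m$, and $y^2+\kappa^2$ is invertible on $N$. So \eqref{eq:lin} can be solved for $\sa$, and $N=\C[y]\sbb(\n)$. Put $\tau=y-y_0$. Then $N/\tau N$ has dimension at most two, whence $\m^2N\subset\tau N$. Moreover $rN\subset\delta N$ by \eqref{eq:R}.

It follows that $r$ acts on the plane $\m N/\m^2N$, which has the basis $\tau n,\delta n$. It annihilates $\tau n$, and its image lies in $\C\delta n$. It is not zero on this plane. Indeed, if $u_i,v_i$ are the classes of $\hat u_i,\hat v_i$ modulo $\m$, then $v_2\sbb_1-v_1\sbb_2$ lies in $\m N$ and is mapped to $\Theta\,\delta n$. Hence $r(\delta n)=c\,\delta n$ with $c\ne0$.

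By symmetry, $r'$ acts on the same plane, annihilates $(x-x_0)n=\tau n-\delta n$, and satisfies $r'(\delta n)=c'\delta n$ with $c'\ne0$. Then $rr'(\tau n)=cc'\delta n\ne0$, while $r'r(\tau n)=0$. This contradicts $[r,r']=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Let $\mathfrak l$ be the complex Lie algebra generated by all $\sa(X)$ and $\sbb(X)$, $X\in\mathfrak g$. By Lemma \ref{lem:central}, $x=y$ on $\mathfrak l$. Hence $xR=yR=0$ and $[R,\sbb]=0$. Applying $\ad R$ to \eqref{eq:lin} shows that the kernel of $X\mapsto[R,\sa(X)]$ in $\n$ contains $S\n$ and is invariant under $K$. Since $D\ne0$, it is all of $\n$. So $R$ is central in $\mathfrak l$, and so is $R'$.

Consequently $\mathfrak l$ is spanned by $\sa(e_0)$, $\sa(\n)$, $\sbb(\n)$ and the central elements $H,R,R'$. The matrix functions in $\mathfrak l$ form the ideal $\mathfrak i$ spanned by $(\sa-\sbb)(\n)$ and $H,R,R'$. It is nilpotent of step at most two.

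The finite-dimensional space $\mathfrak i$ is closed under covariant differentiation by $d+A$ along left-invariant vector fields. So its pointwise values are preserved by parallel transport. They contain the values of $A-B$ and of the curvature of $d+A$. In the radial gauge for $d+A$ centred at a point, $A$ is an integral of the curvature. Hence $A$ and $B$ take values in the nilpotent Lie algebra formed by the values of $\mathfrak i$ at that point.
\end{proof}

\subsection{The classification}
A non-flat symmetric space has the classical zero-curvature representations $A=\omega_{\mathfrak k}+\lambda^{-1}\omega_{\mathfrak p}$, $B=\omega_{\mathfrak k}+\lambda\omega_{\mathfrak p}$, where $\omega$ is the Maurer--Cartan form of a local frame. For $\lambda\ne\pm1$ they are not nilpotent. Combining this with Section \ref{ss:groups}, Proposition \ref{prop:flat} and Theorem \ref{thm:non}, we obtain the following.

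\begin{Theorem}\label{thm:class}
For a non-flat simply connected homogeneous Riemannian $3$-manifold, the following statements are equivalent.
\begin{enumerate}
\item Some open subset carries a zero-curvature representation which is not nilpotent.
\item The manifold is isometric to a unimodular Lie group with a left-invariant metric, or to a symmetric space.
\end{enumerate}
In this case its harmonic maps have a generalized Weierstrass type representation, given by Theorem \ref{thm:DPW} or by the method of \cite{DPW}.
\end{Theorem}
\begin{Remark}
Connections which depend on higher derivatives of the map fall outside Definition \ref{def:zcr}, and we make no claim about them.
\end{Remark}

\section{Examples}\label{sc:ex}
\subsection{The round sphere}
Let $\mu_1=\mu_2=\mu_3=\frac12$, so that $e_k=E_k$. Then $\Sigma$ consists of four concurrent lines. On one of them
\[
a_k=\tfrac12(1-\lambda^{-1}),\qquad b_k=\tfrac12(1-\lambda).
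\]
So $\alpha_\lambda$ is Uhlenbeck's loop of connections, and $\lambda_0=-1$. Equivariance at the common point $\lambda=1$ forces $F=1$ there. In this way the based loop group reappears.

\subsection{The space $\mathrm{Sol}_3$}
The standard metric has $\mu=\operatorname{diag}(1,-1,0)$, and $\Sigma$ consists of two conics. On one of them
\begin{align*}
\alpha_\lambda={}&\Bigl\{\frac{\lambda^{-1}+\lambda}2(p_1E_1+p_2E_2)+\frac{\lambda^{-1}-\lambda}2\,p_3E_3\Bigr\}dz\\
&+\Bigl\{\frac{1+\lambda^2}{1-\lambda^2}(\bar p_1E_1-\bar p_2E_2)-\frac{2\lambda}{1-\lambda^2}\,\bar p_3E_3\Bigr\}d\bar z .
\end{align*}
The $(1,0)$-part has poles at $0,\infty$, and the $(0,1)$-part has poles at $\pm1$. The scheme $Z$ is supported at the two nodes $\lambda=\pm\sqrt{-1}$. Theorem \ref{thm:DPW} produces all minimal surfaces in $\mathrm{Sol}_3$ locally from null holomorphic forms, with no assumption that they are graphs.

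\subsection{A family of solvable Lie groups}
The groups studied in the last section of \cite{DIK} carry the metrics
\[
e^{-2m_1x^3}(dx^1)^2+e^{-2m_2x^3}(dx^2)^2+(dx^3)^2,\qquad(m_1,m_2)\ne(0,0).
\]
Here $\kappa=0$. By the results above, a non-nilpotent zero-curvature representation exists if and only if
\[
m_1m_2(m_1^2-m_2^2)=0 .
\]
Up to scale these are $\mathbb H^2\times\R$, $\mathbb H^3$ and $\mathrm{Sol}_3$. The choice $(m_1,m_2)=(1,2)$ gives a non-symmetric Carnot space in the sense of \cite{DIK}. The extension of the loop group method to such spaces, suggested at the end of that paper, therefore cannot in general be based on a non-nilpotent first order zero-curvature representation.

\end{document}
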